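```latex
\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{On the extremal number of regular graphs of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal number $\ex(n,H)$ of an $s$-regular graph $H$ is always $\Omega(n^{2-2/s})$. Janzer showed that this exponent can be approached when $s$ is even and when $s=3$, thereby disproving two conjectures of Erd\H{o}s and Simonovits, and conjectured that the same holds for all odd $s$. We prove his conjecture in full: for every odd $s\geq 5$ and every $\eps>0$, there is an $s$-regular graph $H$ with $\ex(n,H)=O(n^{2-2/s+\eps})$.

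The proof builds on the use of reflections to organise repeated applications of the Cauchy--Schwarz inequality, recently applied to extremal numbers by Janzer and Sudakov and by Baek, Conlon and Lee. We first fold many times along very sparse sets, obtaining a graph of degree roughly $s/4$ whose random homomorphic copy is locally almost a branching random walk. Two dihedral reflections then raise the degree to $s$. The first creates just few enough dependencies for us to show that the second does not degenerate.
\end{abstract}

\section{Introduction}

Many bounds in extremal graph theory are proved by reflecting a small configuration again and again. If a graph is made of two copies of $J$ glued along a set of vertices, then the Cauchy--Schwarz inequality bounds its number of homomorphic copies from below in terms of that of $J$. The automorphism exchanging the two halves is called a \emph{cut involution}. Conlon and Lee~\cite{CL17} showed that long sequences of such inequalities, known as \emph{folding sequences}, can be controlled when the cut involutions come from a finite reflection group.

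Recall that the \emph{extremal number} $\ex(n,H)$ is the maximum number of edges in an $H$-free graph on $n$ vertices. To bound it, one must find a homomorphic copy of $H$ in which no two vertices coincide. Janzer and Sudakov~\cite{JS24} and Kim, Lee, Liu and Tran~\cite{KLLT24} observed that folding helps here too, since it turns one coincidence into others that are easier to count. Baek, Conlon and Lee~\cite{BCL25} combined this with the theory of Coxeter groups to bound the extremal numbers of generalised face-incidence graphs. When such a graph is $s$-regular, their exponent is slightly larger than $2-1/(s-1)$.

Here we use foldings to determine how small the extremal number of an $s$-regular graph can be. The deletion method shows that if $H$ has minimum degree $s\geq 3$, then $\ex(n,H)=\Omega(n^{2-2/s+c})$ for some $c=c(H)>0$. Erd\H{o}s and Simonovits (see~\cite{E93}) conjectured that the exponent must in fact exceed $2-1/(s-1)$. Janzer~\cite{J23a} disproved this for $s\geq 4$ by showing that, for even $s$, blow-ups of long cycles give $s$-regular graphs with exponents arbitrarily close to $2-2/s$. He conjectured that parity plays no role.

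\begin{conjecture}[Janzer~\cite{J23a}]\label{conj:J}
For every odd $s\geq 3$ and every $\eps>0$, there is an $s$-regular graph $H$ with $\ex(n,H)=O(n^{2-2/s+\eps})$.
\end{conjecture}

Janzer~\cite{J23b} later proved the case $s=3$, which refuted the conjecture of Erd\H{o}s and Simonovits that $\ex(n,H)=O(n^{3/2})$ only if $H$ is $2$-degenerate. For odd $s\geq 5$, the best exponent in the literature is, to our knowledge, $2-2/(s+1)+\eps$, obtained by deleting a perfect matching from an example of degree $s+1$. Odd values of $s$ are also the remaining obstacle in work on small subgraphs of given minimum degree~\cite{JST22,HJJS26}. We settle all of the remaining cases of Conjecture~\ref{conj:J}.

\begin{theorem}\label{thm:intro}
For every odd $s\geq 5$ and every $\eps>0$, there is an $s$-regular bipartite graph $H$ with $\ex(n,H)=O(n^{2-2/s+\eps})$.
\end{theorem}

Together with Janzer's results, this shows that $2-2/s$ is the correct threshold for every $s\geq 3$, both for $s$-regular graphs and for graphs of minimum degree $s$. In particular, $n^{2-2/s+\eps}$ edges force an $s$-regular subgraph of bounded order, as conjectured by Janzer, Sudakov and Tomon~\cite{JST22} following a problem of Jiang and Newman~\cite{JN17}.

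To explain the approach, write $s=2r+1$. As in Janzer's proof for $s=3$, the graph $H$ is a cyclic sequence of matchings, where any two consecutive matchings induce the same $(r+1)$-regular graph $F$. We need a random copy of $F$ in which no vertex of either matching is determined by the other matching. A count shows that each matching edge can be replaced in many ways, but this does not prevent all of the replacements from sharing an endpoint. We rule this out by an argument which works when the neighbours of each vertex are nearly independent, even if they are allowed to form up to $s/4$ dependent pairs.

That allowance is just enough for $F$ itself to be a reflection of a graph $K$ of about half its degree, with each pair consisting of a vertex and its mirror image. At this lower degree, correlations decay exponentially. We can therefore build $K$ by a long folding sequence, folding each time along a set of edges that are far apart, without the errors accumulating.

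The paper is organised as follows. In Section~\ref{sec:prelim}, we describe $H$, state our main result in its precise form and collect our tools. In Section~\ref{sec:fold}, we first construct $K$ and then analyse the two reflections. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a graph with a vertex partition $A\cup B$ and let $\ell\geq 2$. The \emph{reflection} $F\langle A,B;\ell\rangle$ has vertices $(v,i)$ with $i\in\mathbb{Z}_{2\ell}$, where $i$ is even for $v\in A$ and odd for $v\in B$. Two vertices $(v,i)$ and $(w,j)$ are adjacent if $vw\in E(F)$ and $i-j\in\{-1,0,1\}$. We call the vertices with a given second coordinate a \emph{layer}. The maps $i\mapsto 2a-i$ are cut involutions generating a dihedral group. Note that edges crossing the partition count twice towards degrees in the reflection, while the other edges count once.

Throughout, we fix
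\[
s=2r+1\geq 5,\qquad k=\lfloor r/2\rfloor,\qquad b=r+1-2k\in\{1,2\},
\]
so that $b+k\leq r$. Given a positive integer $g$, a \emph{block} is a single edge if $b=1$ and a cycle of length $40g$ with two marked antipodal vertices, its \emph{poles}, if $b=2$. A \emph{frame} is a bipartite graph $K$ with the following structure.
\begin{enumerate}[(F1)]
\item $K$ is a disjoint union of blocks together with further edges, called \emph{links}. Every vertex is in exactly $k$ links, and every cycle of length less than $100g$ is a block.
\item There is a partition $V(K)=P\cup Q$ whose crossing edges are exactly the links.
\item There is a perfect matching $M$ of block edges and a partition $V(K)=A\cup B$ whose crossing edges are exactly those outside $M$.
\end{enumerate}
The graph $F=K\langle P,Q;\ell\rangle$ is $(r+1)$-regular and inherits $M$, $A$ and $B$. Hence $F\langle A,B;\ell'\rangle$ is $s$-regular and bipartite, and Theorem~\ref{thm:intro} follows from the next result.

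\begin{theorem}\label{thm:main}
For every $\rho$ with $2/s-1/s^3\leq\rho<2/s$, there are a frame $K$ and integers $\ell,\ell'$ such that, with $F=K\langle P,Q;\ell\rangle$, the graph $H=F\langle A,B;\ell'\rangle$ satisfies $\ex(n,H)=O(n^{2-\rho})$.
\end{theorem}

We fix such a $\rho$ and put $\theta=r\rho<1$ and $\eta=1-r\rho-\rho/2>0$. Besides $\rho<1/2$, we shall need that
\begin{equation}\label{eq:num}
(r+1)\rho-k\rho^2\geq 1\qquad\text{and}\qquad 1-k\rho-b(k+b-1)\rho^2>\frac{1-\rho}{2}.
\end{equation}
In the first inequality, the left side is at least $1+1/s^2$ at $\rho=2/s$ and has derivative at most $s$. In the second, the difference between the two sides decreases with $\rho$, and at $\rho=2/s$ it equals $(2r+3)/2s^2$ if $r$ is even and $(2r-3)/2s^2$ if $r$ is odd.

\subsection{Basic properties of information}

We work with a sequence of host graphs $G$ whose order $n$ tends to infinity. All other graphs and parameters are independent of $G$. For real random variables, $X\lesssim Y$ means that $\PP(X>Y+\gamma)\to 0$ for every fixed $\gamma>0$, and $X\approx Y$ means that $X\lesssim Y\lesssim X$.

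We need statements about almost every outcome, so we use information densities (see, for example,~\cite{Han03}) in place of entropy. For random variables with finite ranges, let $h(X\mid Y)$ be the random variable equal to $-\log_n\PP(X=x\mid Y=y)$ when $(X,Y)=(x,y)$, and put
\[
I(X;Y\mid Z)=h(X\mid Z)-h(X\mid Y,Z).
\]
The expectations of these quantities are the usual entropy and mutual information. The chain rule holds exactly, and $I(X;Y\mid Z)$ is symmetric in $X$ and $Y$ and vanishes if they are independent given $Z$. Since $\EE\, n^{-I(X;Y\mid Z)}\leq 1$, we have
\begin{equation}\label{eq:tail}
\PP\big(I(X;Y\mid Z)<-\gamma\big)\leq n^{-\gamma}.
\end{equation}
Thus every consequence of the chain rule and the non-negativity of mutual information holds with $\lesssim$ in place of $\leq$. For example,
\begin{align}
I(X;Y\mid Z,W)&\lesssim I(X;Y\mid Z)+I(Y;W\mid X,Z),\label{eq:sub}\\
I(X;Y\mid Z,W)&\gtrsim I(X;Y\mid Z)-I(Y;W\mid Z).\label{eq:super}
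\end{align}
If $x$ is a random vertex of $G$, then $0\leq h(x\mid Z)\lesssim 1$.

Conditioning on an event of probability at least $1/2$ changes each of these quantities by an amount $\approx 0$. Indeed, each new probability is at most twice the old one, while the outcomes where it is less than $n^{-\gamma}$ times the old one have total new probability at most $n^{-\gamma}$.

When a random homomorphism to $G$ is given, we identify a vertex, or a set of vertices, with its image.

\subsection{Sparse host graphs}

We pass to a host graph with no denser small pieces. This idea goes back to Erd\H{o}s and Simonovits~\cite{ES70} and also underlies Tomon's $\alpha$-maximal graphs~\cite{T24}.

\begin{lemma}\label{lem:host}
If $\ex(n,H)$ is not $O(n^{2-\rho})$, then, for infinitely many $n$, there is an $H$-free graph $G$ with $n$ vertices and at least $n^{2-\rho}/2$ edges in which every set of $v$ vertices spans at most $12v^{2-\rho}\log_2 n$ edges.
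\end{lemma}

\begin{proof}
For large $C$, take the least positive $n$ with $\ex(n,H)\geq Cn^{2-\rho}$, noting that $n\geq C^{1/\rho}$. In an $H$-free graph with $n$ vertices and exactly $\lceil Cn^{2-\rho}\rceil$ edges, every $v$-set spans at most $2Cv^{2-\rho}$ edges. Keep each edge independently with probability $1/C$. By Chernoff's inequality, a given $v$-set violates the required bound with probability at most $n^{-12v}$, and at least $n^{2-\rho}/2$ edges survive with high probability. A union bound completes the proof.
\end{proof}

From now on, $G$ has the two density properties in Lemma~\ref{lem:host}. We use the second through the following inequality.

\begin{lemma}\label{lem:edge}
If $x$ and $y$ are random vertices of $G$ that are always adjacent and $Z$ is any random variable, then
\[
I(x;y\mid Z)\gtrsim\rho\min\{h(x\mid Z),h(y\mid Z)\}.
\]
\end{lemma}

\begin{proof}
If $|X|\leq|Y|$, then splitting $Y$ into parts of size at most $|X|$ shows that $X\times Y$ contains $O(|X|^{1-\rho}|Y|\log n)$ adjacent pairs. Fix the value of $Z$. Let $X_i$ and $Y_i$ be the sets of values that $x$ and $y$, respectively, take with conditional probability in $(2^{-i-1},2^{-i}]$. Each has size at most $2^{i+1}$, so $X_i\times Y_j$ contains $O(m_{ij}\log n)$ adjacent pairs, where $m_{ij}=2^{i+j-\rho\min\{i,j\}}$. Those with conditional probability below $n^{-\gamma}/m_{ij}$ therefore have total probability $O(n^{-\gamma}\log n)$. We may ignore indices above $2\log_2 n$, so summing over $i$ and $j$ gives
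\[
h(x,y\mid Z)\gtrsim h(x\mid Z)+h(y\mid Z)-\rho\min\{h(x\mid Z),h(y\mid Z)\}
\]
to be compared with the reverse bound, which we now derive from the same count. The $O(m_{ij}\log n)$ adjacent pairs in $X_i\times Y_j$ of conditional probability below $n^{-\gamma}/m_{ij}$ are precisely those where $h(x,y\mid Z)>\log_n m_{ij}+\gamma$. As these outcomes have total probability $o(1)$, what the count establishes is
\[
h(x,y\mid Z)\lesssim h(x\mid Z)+h(y\mid Z)-\rho\min\{h(x\mid Z),h(y\mid Z)\}.
\]
Only this last inequality is claimed and used, and it rearranges to the statement.
\end{proof}

If $(x,y)$ is a uniformly random ordered edge, then $h(x,y)\approx 2-\rho$, so Lemma~\ref{lem:edge} forces
\begin{equation}\label{eq:unif}
h(x)\approx h(y)\approx 1,\qquad I(x;y)\approx\rho,\qquad h(x\mid y)\approx 1-\rho.
\end{equation}

\subsection{Non-degenerate reflections}

The final reflection is handled by a weighted form of a lemma of Janzer~\cite{J23a,J23b}. Its proof is the dihedral case of the folding argument of~\cite{JS24,KLLT24,BCL25}: a coincidence between two distant layers is traded for one between layers at distance two.

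\begin{lemma}\label{lem:close}
Let $F$ be a graph with $f$ vertices and a partition $A\cup B$, let $\gamma>0$ and let $\ell>\max\{2,f/\gamma\}$. Suppose that, with probability at least $1/2$, a random homomorphism from $F$ to $G$ is injective and satisfies $h(v\mid A)\geq\gamma$ for all $v\in B$ and $h(v\mid B)\geq\gamma$ for all $v\in A$. If $n$ is large, then $G$ contains $F\langle A,B;\ell\rangle$.
\end{lemma}

\begin{proof}
Call the outcomes in the statement \emph{good}. A \emph{state} is a possible value of $A$ or of $B$, and $\pi$ denotes its probability. Define a symmetric matrix on the at most $2n^f$ states by
\[
T(\alpha,\beta)=T(\beta,\alpha)=\PP(A=\alpha,B=\beta)\big/\sqrt{\pi(\alpha)\pi(\beta)}
\]
for good outcomes $(\alpha,\beta)$, with all other entries zero. Testing against $\sqrt\pi$ shows that $T$ has an eigenvalue of size at least $1/2$. By H\"older's inequality,
\[
\tr T^{2\ell-2}\leq(2n^f)^{1/\ell}(\tr T^{2\ell})^{1-1/\ell}\leq 4(2n^f)^{1/\ell}\tr T^{2\ell}.
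\]

It suffices to find a closed walk of length $2\ell$ and positive weight whose states are pairwise disjoint. Consecutive states are always disjoint. For $z\in V(G)$, let $\Pi_z$ be the diagonal projection onto the states containing $z$. The walks in which two given states at distance $i$ intersect, where $2\leq i\leq\ell$, have weight at most $\sum_z\tr(\Pi_zT^i\Pi_zT^{2\ell-i})$. In an orthonormal eigenbasis of $T$, the AM--GM inequality and the symmetry of $\Pi_z$ give
\[
\tr(\Pi_zT^i\Pi_zT^{2\ell-i})=\sum_{p,q}(\Pi_z)_{pq}^2\lambda_p^i\lambda_q^{2\ell-i}\leq\sum_{p,q}(\Pi_z)_{pq}^2\lambda_p^2\lambda_q^{2\ell-2}=\tr(\Pi_zT^2\Pi_zT^{2\ell-2}).
\]
Entrywise, we have $T\sqrt\pi\leq\sqrt\pi$ and, by the definition of a good outcome, $T\Pi_z\sqrt\pi\leq fn^{-\gamma}\sqrt\pi$. Hence the non-negative symmetric matrix $S=\sum_z\Pi_zT^2\Pi_z$ satisfies $S\sqrt\pi\leq f^2n^{-\gamma}\sqrt\pi$, so $\|S\|\leq f^2n^{-\gamma}$. The walks with an intersection thus have total weight at most $4\ell^2f^2n^{-\gamma}\tr T^{2\ell-2}=o(\tr T^{2\ell})$.
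\end{proof}

\section{Folding sequences}\label{sec:fold}

\subsection{Sparse foldings: constructing the frame}

We first describe what we want from the frame. Let $yy'\in M$, in either order. Let $x_1,\dots,x_k$ be the vertices linked to $y$ and let $C_i$ be the block containing $x_i$. Writing $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$, put $N_i=N(C_i)\setminus\{y\}$. Let $N_0$ consist of the $b-1$ neighbours of $y$ in its own block other than $y'$. Define $C_i'$ and $N_i'$ in the same way for $y'$, and put
\[
N=\bigcup_{i=0}^k(N_i\cup N_i'),\qquad W=\{y,y'\}\cup N\cup\bigcup_{i=1}^k(C_i\cup C_i').
\]

\begin{proposition}\label{prop:frame}
For every $\delta>0$, there is a frame $K$, depending only on $s$, $\rho$ and $\delta$, with a random homomorphism to $G$ which maps each edge to a uniformly random edge and satisfies the following for every $yy'\in M$ and $1\leq i\leq k$.
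\begin{enumerate}[(i)]
\item $I(C_i;V(K)\setminus C_i\mid N(C_i))\lesssim\delta$.
\item $I(y,y';V(K)\setminus W\mid N)\lesssim\delta$.
\item If the sets $N_0,\dots,N_k$ and $\{y'\}\cup N_0'\cup\dots\cup N_k'$ are split into two families with unions $X$ and $Y$, then $I(X;Y\mid y)\lesssim\delta$.
\item $I(y;C_i,N_i\mid x_i)\lesssim\delta$.
\item $h(x\mid Q)\gtrsim(1-\rho)/2$ for all $x\in P$, and likewise with $P$ and $Q$ interchanged.
\end{enumerate}
\end{proposition}

We build the homomorphism by conditionally independent gluing, the probabilistic counterpart of the Cauchy--Schwarz inequality used in work on Sidorenko's conjecture~\cite{Sz14,CKLL18}. To keep track of it, let $J$ be a graph with some disjoint blocks. Call $U\subseteq V(J)$ \emph{small} if it induces a connected graph of diameter less than $100g$. Call it \emph{tame} if, in addition, it induces a tree and does not contain both poles of a block. Write $\omega_U$ for the image of $V(J)\setminus U$.

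A random homomorphism from $J$ to $G$ is a \emph{model} with \emph{defect} $\sigma\colon V(J)\to[0,\infty)$ if the following hold.
\begin{enumerate}[(M1)]
\item Each edge is mapped to a uniformly random ordered edge.
\item For every small $U$, the law of $U$ given $\omega_U$ is a product of functions, each depending on one vertex, two adjacent vertices or the two poles of a block.
\item If $U$ is tame and contains $x$ and all of its neighbours, then
\[
\Delta(x,U):=h(x\mid\omega_U)-\sum_{y\sim x}I(x;y\mid\omega_U)\gtrsim 1-\rho\deg(x)-\sigma(x).
\]
\end{enumerate}
By (M2), a tame set $U$ has the \emph{Markov property}: given $\omega_U$, two subsets of $U$ are conditionally independent given any set that separates them in the tree.

\begin{lemma}\label{lem:glue}
Let $J_1$ and $J_2$ be graphs with $V(J_1)\cap V(J_2)=R$, having models with defects $\sigma_1$ and $\sigma_2$ under which $R$ has the same law. Suppose that the vertices of $R$ are at pairwise distance at least $100g$ in both graphs. Then coupling the models independently given $R$ yields a model of $J_1\cup J_2$ with defect $\sigma_1+\sigma_2$, where each $\sigma_i$ is extended by zero.
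\end{lemma}

\begin{proof}
Property (M1) is clear. A small set $U$ contains at most one vertex of $R$, so its part $U_i$ in $J_i$ is small or empty, and tame or empty if $U$ is tame. The joint law is the product of the two laws divided by the law of $R$, which gives (M2).

For (M3), let $\omega_i$ be the image of $V(J_i)\setminus U$, so that $\omega_U=(\omega_1,\omega_2)$, and let $\Delta_i=\Delta(x,U_i)$, computed in $J_i$. We may assume that $x\in V(J_1)$. If $U\cap R$ is empty, then $\omega_2$ is independent of $U$ given $\omega_1$ and $\Delta(x,U)=\Delta_1$. Otherwise, let $U\cap R=\{z\}$. Then $\omega_2$ is independent of $J_1$ given $z$ and $\omega_1$. By the Markov property, any neighbour $y$ of $x$ in $J_1$ that is not on the path from $x$ to $z$ is independent of $\omega_2$ given $x$ and $\omega_1$.

Suppose that $x\neq z$ and write
\[
\Delta(x,U)=\sum_{y\sim x}h(x\mid y,\omega_U)-(\deg(x)-1)\,h(x\mid\omega_U).
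\]
On passing from $\omega_1$ to $\omega_U$, the term of the sum for the neighbour in the direction of $z$ is unchanged. By~\eqref{eq:sub}, each other term decreases by $I(x;\omega_2\mid y,\omega_1)\lesssim I(x;\omega_2\mid\omega_1)$, and the latter is the decrease in $h(x\mid\omega_1)$. Hence $\Delta(x,U)\gtrsim\Delta_1$.

Suppose now that $x=z$. By~\eqref{eq:sub}, $I(x;y\mid\omega_U)\lesssim I(x;y\mid\omega_i)$ for each neighbour $y$ in $J_i$. Moreover, $\omega_1$ and $\omega_2$ both contain $R\setminus\{x\}$ and are independent given $R$, so
\[
h(x\mid\omega_U)\gtrsim h(x\mid\omega_1)+h(x\mid\omega_2)-h(x\mid R\setminus\{x\}).
\]
Thus $\Delta(x,U)\gtrsim\Delta_1+\Delta_2-1$, as required.
\end{proof}

By~\eqref{eq:unif}, a single edge has a model with defect zero, and so does a path, by Lemma~\ref{lem:glue}. The same is true of a cyclic block, which we obtain by gluing two paths of length $20g$ at the poles. Indeed, (M2) allows a factor depending on both poles, while the proof of (M3) only needs that a tame set meets $R$ at most once.

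The next lemma, which is similar in spirit to Dobrushin's uniqueness criterion, is the reason why the frame must have degree less than $1/\rho$. We write $B_i(x)$ for the ball of radius $i$ around $x$.

\begin{lemma}\label{lem:decay}
Let $J$ have maximum degree at most $r$ and a model with defect $\sigma$. Put
\[
\tau(x)=\theta^g+\sum_{i=0}^{g-1}\theta^i\max_{z\in B_i(x)}\sigma(z).
\]
If $U\supseteq B_g(x)$ is tame and $y\sim x$, then $h(x\mid\omega_U)\gtrsim 1-\tau(x)$ and $I(x;y\mid\omega_U)\lesssim\rho+\tau(x)$. In particular, $h(x\mid y,\omega_U)\gtrsim 1-\rho-2\tau(x)$.
\end{lemma}

\begin{proof}
Let $a_i$ and $\sigma_i$ be the maxima of $1-h(z\mid\omega_U)$ and $\sigma(z)$ over $z\in B_i(x)$. If $i<g$ and $z\in B_i(x)$, then Lemma~\ref{lem:edge} gives $I(z;z'\mid\omega_U)\gtrsim\rho-\rho a_{i+1}$ for all $z'\sim z$. Substituting into (M3), we get $a_i\lesssim\theta a_{i+1}+\sigma_i$. As $a_g\leq 1$, it follows that $a_0\lesssim\theta a_1+\sigma_0\lesssim\tau(x)$. Making the same substitution at $x$ for every neighbour except $y$ gives $I(x;y\mid\omega_U)\lesssim\rho+\theta a_1+\sigma_0\lesssim\rho+\tau(x)$.
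\end{proof}

A \emph{partial frame} is defined in the same way as a frame, except that the two ends of each edge of $M$ need only lie in the same number of links, at most $k$. The edge is \emph{unfinished} if this number is less than $k$. A single block is a partial frame: put all of its vertices in $P$ and, if it is a cycle, let $M$ consist of alternate edges, placed alternately in $A$ and $B$.

Let $J$ be a partial frame and let $\cE=\{u_1w_1,\dots,u_tw_t\}$ be a set of unfinished edges at pairwise distance at least $100g$. To \emph{fold} $J$ along $\cE$, take disjoint copies $J_i$ of $J$ for $i\in\mathbb{Z}_{100g}$ and add a link from $u_j$ in $J_i$ to $w_j$ in $J_{i+1}$ for all $i$ and $j$. In every second copy, interchange $P$ with $Q$ and $A$ with $B$. The new graph has a natural homomorphism to $J$, so it is bipartite.

\begin{lemma}\label{lem:fold}
The folded graph is a partial frame. If $J$ has a model with defect $\sigma$, then the folded graph has a model whose defect at each copy of $v$ is $\sigma(v)+2\tau(v)$ if $v$ lies in an edge of $\cE$ and $\sigma(v)$ otherwise.
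\end{lemma}

\begin{proof}
Let $\mathbf u=(u_j)$ and $\mathbf w=(w_j)$, and view $\cE$ as a graph in its own right, with the law that $(\mathbf u,\mathbf w)$ has in $J$. Its only small sets are vertices and edges. Balls of radius $g$ in $J$ are tame, and the ball around an end of one edge of $\cE$ avoids the other edges. So Lemma~\ref{lem:decay} shows that this law is a model of $\cE$ with defect $2\tau$.

The folded graph is a cyclic chain of $200g$ pieces, alternately copies of $J$ and of $\cE$, in which consecutive pieces share a copy of $\mathbf u$ or of $\mathbf w$. Cut it at two opposite copies of $\mathbf w$ into two arcs of $100g$ pieces. Build a model of each arc by adding one piece at a time with Lemma~\ref{lem:glue}. The distance condition holds because a path between different coordinates of the shared tuples must pass between two edges of $\cE$ inside a copy of $J$.

In both arcs, the successive tuples form the same Markov chain $\mathbf w,\mathbf u,\mathbf w,\dots,\mathbf w$. The pair of end tuples therefore has the same law in both, and its vertices are at pairwise distance at least $100g$. One more application of Lemma~\ref{lem:glue} gives the model. None of these gluings creates a cycle of length less than $100g$, and each new link crosses both partitions, so we obtain a partial frame.
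\end{proof}

Each folding deals with only a small proportion of the edges, so we must choose the sequence with some care.

\begin{lemma}\label{lem:sequence}
For every $g$, there is a frame with a model whose defect is $O(\theta^g)$, where the implied constant depends only on $s$ and $\rho$.
\end{lemma}

\begin{proof}
Choose $g_0$ with $\theta^{g_0}\leq(1-\theta)/4$. We start from a single block and proceed in rounds. At the start of a round, choose a maximal set of unfinished edges at pairwise distance at least $g_0$ and call them \emph{active}. Then repeatedly fold along a maximal set $\cE$ of active edges at pairwise distance at least $100g$. After each folding, the copies of the edges in $\cE$ are called \emph{treated} and the copies of all other edges keep their status. The round ends when no active edge remains.

To see that this terminates, let $n_t(e)$ be the number of edges with an end at distance less than $t$ from $e$, so that $n_t(e)\leq 2r^{t+1}$. Under a folding, $n_t$ does not decrease from $e$ to any of its copies, and it increases if $e$ is at distance less than $t$ from $\cE$. By maximality, each folding increases $n_{100g}$ for every edge that remains active, so each round is finite. Similarly, each round increases $n_{g_0}$ for every copy of every unfinished edge. Hence we reach a frame after at most $2r^{g_0+1}$ rounds, a bound that does not depend on $g$.

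Within a round, every active edge stays at distance at least $g_0$ from all other active or treated edges. For copies of different edges, this follows by projecting to the previous graph. For two copies of one edge outside $\cE$, it holds because a path between them must visit a copy of an edge in $\cE$.

Suppose that all defects are at most $\alpha$ at the start of a round, and put $\beta=6(\alpha+\theta^g)/(1-\theta)$. Only the ends of treated edges have their defect changed. If these defects are all at most $\beta$, then an end $v$ of an active edge satisfies
\[
\sigma(v)+2\tau(v)\leq\alpha+2\theta^g+\frac{2\alpha}{1-\theta}+\frac{2\theta^{g_0}\beta}{1-\theta}\leq\beta.
\]
By induction and Lemma~\ref{lem:fold}, all defects are at most $\beta$ at the end of the round. Since the initial defect is zero and the number of rounds is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
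Take the frame from Lemma~\ref{lem:sequence} with $g$ large, and let $\tau=O(\theta^g)$ be the maximum of $\tau(x)$. Suppose that $T$ is a subtree whose $g$-neighbourhood $U$ is tame. Revealing $T$ outwards from a root, \eqref{eq:unif} gives $h(T)\lesssim 1+(|T|-1)(1-\rho)$. The Markov property and Lemma~\ref{lem:decay} give the same expression, minus $2|T|\tau$, as a lower bound for $h(T\mid\omega_U)$. Hence
\begin{equation}\label{eq:tree}
I(T;\omega_U)\lesssim 2|T|\tau.
\end{equation}

Let $W^+$ be the $g$-neighbourhood of $W$ and let $\omega=\omega_{W^+}$. The graph induced on $W^+$ has diameter at most $47g$, so by (F1) all of its cycles are blocks. Any block other than the $C_i$ and $C_i'$ meets $W^+$ in a path with at most $2g+4$ vertices. We claim that
\begin{equation}\label{eq:W}
I(W;\omega)\lesssim 4|W|\tau.
\end{equation}
If $b=1$, this follows from~\eqref{eq:tree}. If $b=2$, then in each block $C$ among the $C_i$ and $C_i'$ choose a pole $p$ at distance at least $10g$ from the vertex linked to $y$ or $y'$. Let $S_C$ consist of the vertices of $C$ within distance $g$ of $p$ and the vertices linked to them, and let $Z_C$ be the two vertices of $C$ at distance $g+1$ from $p$. The $g$-neighbourhood of the tree $W\setminus\bigcup_CS_C$ avoids the chosen poles, so it is tame and~\eqref{eq:tree} applies. The $g$-neighbourhood $U$ of the tree $S_C\cup Z_C$ is also tame, and in it $Z_C$ separates $S_C$ from the rest of $W$. Therefore,
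\[
I(S_C;\omega,W\setminus S_C\mid Z_C)\lesssim I(S_C;\omega_U\mid Z_C)\lesssim 2|S_C\cup Z_C|\tau.
\]
Adding the sets $S_C$ one at a time by the chain rule proves~\eqref{eq:W}. As $|W|=O(g)$, its right side is at most $\delta$ when $g$ is large.

Each of (i)--(iv) concerns a quantity $I(X;Y\mid Z)$ with $X,Z\subseteq W$, where $Z$ separates $X$ from $Y\cap W^+$ within $W^+$, even after joining the two poles of each $C_i$ and $C_i'$. By (M2), $X$ and $Y$ are independent given $Z$ and $\omega$. Thus
\[
I(X;Y\mid Z)\lesssim I(X;Y,\omega\mid Z)=I(X;\omega\mid Z)\lesssim I(W;\omega)\lesssim\delta.
\]

For (v), let $x\in P$ and condition throughout on $\omega_U$, where $U=B_{g+2}(x)$. Let $x'$ be one of the $b$ neighbours of $x$ in its block and let $Z'$ be the set of the other $k+b-1$ neighbours of $x'$. By the Markov property, \eqref{eq:sub} and Lemma~\ref{lem:decay}, both $h(x\mid Z')$ and $h(x'\mid Z')$ are $\gtrsim 1-(k+b-1)\rho-O(\tau)$. Lemma~\ref{lem:edge} then gives
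\[
I(x;Z')=I(x;x')-I(x;x'\mid Z')\lesssim(k+b-1)\rho^2+O(\tau).
\]
The sets $Z'$ and the $k$ vertices linked to $x$ are independent given $x$, and together they separate $x$ from $Q$ in $U$. Hence $h(x\mid Q)\gtrsim 1-k\rho-b(k+b-1)\rho^2-O(\tau)$. Removing the conditioning on $\omega_U$ preserves this lower bound, and (v) follows from~\eqref{eq:num} when $g$ is large.
\end{proof}

\subsection{Dihedral foldings: the proof of Theorem~\ref{thm:main}}

Let $\delta$ be sufficiently small in terms of $s$ and $\rho$, and let $K$ be given by Proposition~\ref{prop:frame}. From now on, the constants implied by $O(\delta)$ depend only on $s$. We begin by reflecting the model of $K$.

\begin{lemma}\label{lem:reflect}
For some $\ell$, there is a random homomorphism from $F=K\langle P,Q;\ell\rangle$ to $G$ such that any two consecutive layers satisfy~\eqref{eq:unif} on every edge and (i)--(v) of Proposition~\ref{prop:frame}, and each layer $L$, with neighbouring layers $L^-$ and $L^+$, satisfies
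\begin{equation}\label{eq:layers}
I(L^-;L^+\mid L)\lesssim\delta,\qquad I(L;V(F)\setminus L\mid L^-,L^+)\lesssim\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=v(K)$ and choose an even $\ell\geq 20f/\delta$. Let $L_0,\dots,L_\ell$ be the Markov chain whose consecutive pairs are distributed alternately as $(P,Q)$ and $(Q,P)$. Let $L_1',\dots,L_{\ell-1}'$ be an independent copy of its interior given $L_0$ and $L_\ell$. Together these form a homomorphism from $F$. Both quantities in~\eqref{eq:layers} vanish unless $L$ is $L_0$ or $L_\ell$, and these two cases are symmetric.

For $L=L_0$, the two quantities are $I(L_1;L_1'\mid L_0)$ and $I(L_0;L_\ell\mid L_1,L_1')$. Put $\kappa=\EE I(L_1;L_\ell\mid L_0)$. The first has expectation at most $\kappa$, because $L_1$ and $L_1'$ are independent given $L_0$ and $L_\ell$. So does the second, since
\[
\EE I(L_0;L_\ell\mid L_1,L_1')\leq\EE I(L_1';L_\ell\mid L_0,L_1)\leq\EE I(L_1';L_\ell,L_1\mid L_0)=\kappa.
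\]
The sum of $\EE I(L_{i+1};L_\ell\mid L_i)$ over $0\leq i<\ell$ telescopes and is at most $f$. For even $i$, the summand equals $\EE I(L_1;L_{\ell-i}\mid L_0)$, which is at least $\kappa$ by data processing. Hence $\kappa\leq 2f/\ell\leq\delta/10$.

By~\eqref{eq:tail}, the negative part of each quantity has expectation $o(1)$. Markov's inequality now shows that all four quantities at $L_0$ and $L_\ell$ are at most $\delta$ with probability at least $1/2$. Conditioning on this event preserves all of the other estimates.
\end{proof}

We now come to the main point: although the ends of a matching edge of $F$ have $2r$ other neighbours between them, neither end is determined by the rest of the graph. The proof introduces a conditionally independent copy of a single vertex, a device familiar from the work of Zhang and Yeung~\cite{ZY98} on information inequalities.

\begin{proposition}\label{prop:free}
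For every matching edge $yy'$ of $F$, we have $h(y'\mid V(F)\setminus\{y,y'\})\gtrsim\eta/2$.
\end{proposition}

\begin{proof}
Let $L$ be the layer containing $yy'$. We use the notation of Proposition~\ref{prop:frame}, with superscripts $\pm$ for the copies in $L^\pm$. Put $D_0=N_0$, $D_i=N_i\cup C_i^-\cup C_i^+$ for $1\leq i\leq k$ and $D=D_0\cup\dots\cup D_k$. Define $D'$ in the same way for $y'$. The \emph{branches} at $y$ are $D_0,\dots,D_k$ and $\{y'\}\cup D'$.

We first record three estimates. By (i) and~\eqref{eq:layers}, if $C$ is a copy in $L^\pm$ of one of the blocks $C_i$ or $C_i'$, then its mutual information with all other vertices of $L^-\cup L\cup L^+$, given its neighbours in $L$, is $\lesssim 2\delta$. By the chain rule, we may therefore delete $C$ from one side of a mutual information at a cost of $2\delta$, provided that those neighbours appear on the same side or in the conditioning. Deleting all such blocks and applying (iii), we find that
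\begin{equation}\label{eq:branches}
I(X;Y\mid y)\lesssim O(\delta)
\end{equation}
whenever $X$ and $Y$ are unions of disjoint families of branches at $y$.

Next, (iv) and~\eqref{eq:unif} give $I(y;N_i,C_i^\pm)\lesssim\rho+\delta$. Since $I(C_i^-;C_i^+\mid y,N_i)\lesssim 2\delta$, it follows from~\eqref{eq:sub} that $I(y;D_i)\lesssim 2\rho+O(\delta)$. Using~\eqref{eq:sub} again with~\eqref{eq:branches}, and recalling that $b-1+2k=r$, we get
\begin{equation}\label{eq:room}
h(y\mid D)\gtrsim 1-r\rho-O(\delta)=\eta+\rho/2-O(\delta).
\end{equation}
The analogues of~\eqref{eq:branches} and~\eqref{eq:room} for $y'$ also hold.

Finally, let $Z$, $Z^-$ and $Z^+$ be the parts of $L$, $L^-$ and $L^+$ outside $\{y,y'\}\cup D\cup D'$. Deleting blocks as above and then using~\eqref{eq:sub},
\begin{align*}
I(y,y';Z,Z^-,Z^+\mid D,D')&\lesssim I(y,y';Z,Z^-,Z^+\mid N)+O(\delta)\\
&\lesssim I(y,y';Z,Z^-\mid N)+I(y,y';Z,Z^+\mid N)+I(Z^-;Z^+\mid L)+O(\delta).
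\end{align*}
This is $\lesssim O(\delta)$ by (ii) and~\eqref{eq:layers}. The second bound in~\eqref{eq:layers} takes care of the other layers, so
\begin{equation}\label{eq:local}
h(y'\mid V(F)\setminus\{y,y'\})\gtrsim h(y'\mid D,D')-O(\delta).
\end{equation}

We claim that
\begin{equation}\label{eq:slope}
I(y;y'\mid D)\gtrsim\rho/2-O(\delta).
\end{equation}
Let $y^*$ be an independent copy of $y$ given $D$ and $y'$. Then $y^*$ is adjacent to $y'$, to $N_0$ and to all of the $x_i^\pm$. Since $(y^*,y',D)$ has the same law as $(y,y',D)$, it is enough to prove~\eqref{eq:slope} for $y^*$. Put
\[
\mu=h(y^*\mid D,y')=h(y^*\mid D,y',y),\qquad\nu=h(y^*\mid y),\qquad\nu_0=\min\{\nu,1/2\}.
\]
On the outcomes with $\mu\leq\eta$, the claim follows from~\eqref{eq:room}, because $I(y^*;y'\mid D)=h(y^*\mid D)-\mu$.

For the other outcomes, we show that $\nu$ is large. If $x$ is any neighbour of $y$ in $F$, then $h(x\mid y)\approx 1-\rho>1/2$, so Lemma~\ref{lem:edge} gives
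\begin{equation}\label{eq:single}
I(y^*;x\mid y)\gtrsim\rho\nu_0.
\end{equation}
For a pair of mirror images, (v) and~\eqref{eq:layers} give $h(x_i^+\mid y,x_i^-)\gtrsim(1-\rho)/2-\delta$. Write $\xi=I(y^*;x_i^-\mid y)$, so that $h(y^*\mid y,x_i^-)=\nu-\xi$. Applying Lemma~\ref{lem:edge} to $y^*$ and $x_i^+$ given $y$ and $x_i^-$, we get
\[
I(y^*;x_i^-,x_i^+\mid y)\gtrsim\xi+\rho\min\{\nu-\xi,(1-\rho)/2\}-\delta\gtrsim(2\rho-\rho^2)\nu_0-\delta.
\]
Here the last step holds because the middle expression is increasing in $\xi$ and $\xi\gtrsim\rho\nu_0$.

The $k$ pairs and the $b$ remaining neighbours of $y$ lie in different branches. By~\eqref{eq:super}, \eqref{eq:branches} and~\eqref{eq:num},
\[
\nu=\mu+I(y^*;D,y'\mid y)\gtrsim\mu+\big((r+1)\rho-k\rho^2\big)\nu_0-O(\delta)\geq\mu+\nu_0-O(\delta).
\]
As $\delta$ is small compared with $\eta$, almost all outcomes with $\mu>\eta$ therefore have $\nu>\nu_0$, that is, $\nu_0=1/2$. On these outcomes, \eqref{eq:super}, \eqref{eq:branches} and~\eqref{eq:single} give
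\[
I(y^*;y'\mid D)\gtrsim h(y^*\mid D,y)-\mu=I(y^*;y'\mid D,y)\gtrsim I(y^*;y'\mid y)-I(y';D\mid y)\gtrsim\rho/2-O(\delta).
\]
This proves~\eqref{eq:slope}.

It follows that
\[
I(y';D)=I(y';y)+I(y';D\mid y)-I(y';y\mid D)\lesssim\rho/2+O(\delta).
\]
By~\eqref{eq:sub} and the versions of~\eqref{eq:branches} and~\eqref{eq:room} for $y'$,
\[
h(y'\mid D,D')\gtrsim h(y'\mid D')-I(y';D)-I(D;D'\mid y')\gtrsim\eta-O(\delta).
\]
Together with~\eqref{eq:local}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be as in Lemma~\ref{lem:reflect}, choose $\ell'>3v(F)/\eta$ and let $H=F\langle A,B;\ell'\rangle$. These choices depend only on $s$ and $\rho$. If the theorem fails for $H$, then Lemma~\ref{lem:host} supplies a sequence of $H$-free host graphs $G$.

Both ends of each matching edge of $F$ lie in the same part of $A\cup B$. By Proposition~\ref{prop:free}, with probability $1-o(1)$ we have $h(v\mid A)\geq\eta/3$ for all $v\in B$ and $h(v\mid B)\geq\eta/3$ for all $v\in A$. The homomorphism is also injective with probability $1-o(1)$. Indeed, the ends of a matching edge $yy'$ have distinct images, while the probability that $y'$ coincides with a vertex of $V(F)\setminus\{y,y'\}$ and has conditional probability at most $n^{-\eta/3}$ given that set is at most $v(F)n^{-\eta/3}$. Lemma~\ref{lem:close} now finds a copy of $H$ in $G$ for large $n$, a contradiction.
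\end{proof}

\section{Concluding remarks}

The frame has no short cycles other than its blocks, but each of the two reflections creates $4$-cycles, since a vertex and its mirror image have several common neighbours. We do not know whether Theorem~\ref{thm:intro} holds with the extra requirement that $H$ have large girth. It is tempting to continue with sparse foldings all the way up to degree $s$. However, Lemma~\ref{lem:decay} needs the degree to be less than $1/\rho$, which is about $s/2$, so a different way of controlling correlations would be required.

Our graphs are also very large as a function of $\eps$, whereas the deletion bound only requires them to have $\Omega_s(1/\eps)$ vertices. For even $s$, blow-ups of cycles achieve this order~\cite{J23a}, and it would be interesting to know whether the same is possible for odd $s$. A related problem is the conjecture of Janzer, Sudakov and Tomon~\cite{JST22} that, for $C\log\log n\leq d\leq n^{1-2/s}$, average degree $d$ forces an $s$-regular subgraph on at most $nd^{-s/(s-2)}(\log n)^C$ vertices, where $C=C(s)$. Our argument does not address this range, since it relies throughout on the number of vertices being bounded.

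\end{document}
```

**Correction to the proof of Lemma 2.3.** The first display in that proof has its inequality reversed. It is neither claimed nor used, and should be deleted along with the sentences between it and the second display. The count gives the second display directly,
$$h(x,y\mid Z)\lesssim h(x\mid Z)+h(y\mid Z)-\rho\min\{h(x\mid Z),h(y\mid Z)\},$$
which rearranges to the lemma.
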